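\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tld}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A direct comparison of rational and $F$-rational pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and background}

A variety in characteristic zero has rational singularities exactly when its reductions modulo large primes are $F$-rational. Smith showed that $F$-rationality is sufficient, and Hara and Mehta--Srinivas showed that it is necessary; see \cite{Smith}, \cite{Hara} and \cite{MehtaSrinivas}. Schwede and Takagi extended both notions to pairs $(R,\fa^t)$ and proved that the correspondence persists; see \cite[Theorem 6.11]{SchwedeTakagi}. We give a short proof of their theorem, for an arbitrary ideal and an arbitrary real exponent; see Theorem \ref{Correspondence}. The theorems of Smith, Hara and Mehta--Srinivas are not assumed; they are recovered by taking $\fa=R$.

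The proof in \cite{SchwedeTakagi} is a reduction to a theorem of Hara and Yoshida, \cite[Theorem 6.9]{HaraYoshida}, and the difficulty lies in the method of \cite{Hara} on which that theorem rests. One perturbs the divisor of the pair on a log resolution to obtain a relatively ample $\mathbb{Q}$-divisor, and establishes a Cartier isomorphism for the logarithmic de Rham complex twisted by this divisor. The sheaves of closed and exact forms are then controlled, for every iterate of Frobenius, by two vanishing theorems. One is an Akizuki--Nakano theorem for $\mathbb{Q}$-divisors, deduced from the decomposition theorem of Deligne and Illusie, and the other is a form of Serre vanishing uniform in $p$. Finally, test elements connect the result with tight closure. See \cite{SchwedeNotes} for an exposition, and \cite[Section 4.2]{KawakamiWitaszek} for a recent use of the same method.

We replace the perturbation, the twisted Cartier isomorphism and both of these vanishing theorems by one observation. The cohomology groups involved need not vanish. It is enough that they be killed by a function $c$ independent of $p$, and such a function exists because a resolution is birational. Indeed, a top-degree form has obvious local preimages under the Cartier operator, and local liftings of Frobenius extend these to a \v{C}ech--de Rham cocycle. The cocycle depends $p$-linearly on the form, so for large $p$ it is divisible by a large power of $c$. We remove its higher \v{C}ech components one at a time, spending one factor of $c$ on each, and what remains is a global preimage; see Proposition \ref{Preimage}. This is done for a single Frobenius, and no test elements are needed afterwards. Kawamata--Viehweg vanishing appears only in Lemma \ref{Kempf}, where, as in \cite{SchwedeTakagi}, it serves to restate the definition of a rational pair.

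Several of the ingredients are borrowed. The idea of applying the Cartier operator and the de Rham complex of a resolution to this problem belongs to Hara and Mehta--Srinivas. The cocycle is that of Deligne and Illusie \cite{DeligneIllusie}; we construct the part we need, and do not use their decomposition theorem. The passage from one Frobenius to its iterates adapts a familiar argument from \cite{FedderWatanabe}, \cite{HHStrong} and \cite{Velez}, and our use of generic freeness is modeled on \cite[Section 4]{Hara}. The implication from $F$-rational to rational is the usual one, written in the dual language of \cite{BST}; compare with \cite{Smith} and \cite[Proposition 3.8]{HaraYoshida}.

\section{Characteristic zero preliminaries}

For a ring $R$, let $R^{\circ}$ be the complement of the union of its minimal primes. By a \emph{pair} $(R,\fa^t)$ we mean a reduced algebra $R$ of finite type over a perfect field, an ideal $\fa$ meeting $R^{\circ}$, and a real number $t\ge 0$. When $R$ is normal of pure dimension $d$, we identify the canonical module $\omega_R$ with the module of rational $d$-forms that are regular on the smooth locus. All inclusions between modules of forms are taken inside the rational forms.

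In this section the ground field has characteristic zero. Let $\pi:Y\to X=\Spec R$ be a log resolution of $\fa$, and write $\fa\cO_Y=\cO_Y(-G)$.

\begin{defn}[{\cite[Definition 3.1]{SchwedeTakagi}, \cite{Blickle}}]
The pair $(X,\fa^t)$ has \emph{rational singularities} if $\cO_X\to \mathbf{R}\pi_*\cO_Y(\lfloor tG\rfloor)$ is a quasi-isomorphism. When $R$ is normal and equidimensional, the \emph{multiplier submodule} of the pair is
\[
J=H^0(Y,\omega_Y(-\lfloor tG\rfloor))\subseteq\omega_R .
\]
\end{defn}

The module $J$ does not depend on $\pi$; see \cite[Lemma 9.2.19]{Lazarsfeld}. By the following version of Kempf's criterion, neither does rationality.

\begin{lem}[cf.\ {\cite[Section 3]{SchwedeTakagi}}]\label{Kempf}
If $(X,\fa^t)$ has rational singularities, then $R$ is normal. If $R$ is a normal domain, then $(X,\fa^t)$ has rational singularities if and only if $R$ is Cohen--Macaulay and $J=\omega_R$.
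\end{lem}

\begin{proof}
The normalization $H^0(Y,\cO_Y)$ of $R$ lies between $R$ and $H^0(Y,\cO_Y(\lfloor tG\rfloor))$, which gives the first assertion. For the second, put $d=\dim R$. The Grothendieck dual of the map in the definition is
\[
\mathbf{R}\pi_*\omega_Y(-\lfloor tG\rfloor)[d]\longrightarrow\omega_X^{\bullet}.
\]
Since $\pi$ is birational, the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} says that $R^i\pi_*\omega_Y(\lceil L\rceil)=0$ for $i>0$ whenever $L$ is a $\pi$-nef $\mathbb{Q}$-divisor with simple normal crossing support. Apply it to $L=-t'G$, where $t'\ge t$ is rational and $\lfloor t'G\rfloor=\lfloor tG\rfloor$. The displayed map becomes $J[d]\to\omega_X^{\bullet}$, and the assertion follows.
\end{proof}

\section{Preliminaries in positive characteristic}

In this section the ground field is perfect of characteristic $p>0$, and $q$ stands for $p^e$.

\begin{defn}[{\cite[Definition 6.1]{HaraYoshida}, \cite[Definition 6.1]{SchwedeTakagi}}]
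Let $\fm$ be a maximal ideal of $R$ and $I$ an ideal of $R_{\fm}$. An element $z\in R_{\fm}$ lies in $I^{*\fa^t}$ if there is $b\in (R_{\fm})^{\circ}$ with $b\,\fa^{\lceil tq\rceil}z^q\subseteq I^{[q]}$ for all $e\gg0$. The pair $(R,\fa^t)$ is \emph{$F$-rational} if $I^{*\fa^t}=I$ for every $\fm$ and every $I$ generated by a system of parameters of $R_{\fm}$.
\end{defn}

\begin{rem}\label{NormalCM}
The ordinary tight closure $I^*$ is contained in $I^{*\fa^t}$. So the ring of an $F$-rational pair is $F$-rational, and hence normal and Cohen--Macaulay; see \cite[Theorem 4.2]{HHSmooth}.
\end{rem}

On a smooth scheme $V$ of pure dimension $d$, the \emph{Cartier operator} is an additive endomorphism $C$ of the sheaf $\omega_V$. It extends to rational $d$-forms and has the following properties; see \cite[Section 1.3]{BrionKumar}.
\begin{itemize}
\item[(C1)] $C(g^p\theta)=gC(\theta)$ for every function $g$, and $C$ kills exact forms.
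\item[(C2)] If $x_1,\dots,x_d$ are \'etale coordinates and $\dd x=\dd x_1\wedge\dots\wedge\dd x_d$, then we have $C^e((x_1\cdots x_d)^{q-1}\dd x)=\dd x$.
\item[(C3)] Sending $\theta$ to the map $u\mapsto C^e(u\theta)$ identifies $F^e_*\omega_V$ with $\mathcal{H}om(F^e_*\cO_V,\omega_V)$.
\end{itemize}
For the rest of the section, $R$ is normal of pure dimension $d$. Then $C$ preserves $\omega_R$, and (C3) holds on $\Spec R$ because both sides are reflexive. The next two lemmas are standard in substance.

\begin{lem}\label{SmoothLocus}
Let $b,c\in R^{\circ}$, with $R_c$ smooth. Then $c^{\ell}\omega_R\subseteq C^r(b\,\omega_R)$ for some $r,\ell\ge 0$.
\end{lem}

\begin{proof}
As $\omega_R$ is finitely generated, we may replace $R$ by $R_c$ and show that $C^r(b\,\omega_R)=\omega_R$ for some $r$. Now $C$ is surjective, so $C^r(b\,\omega_R)=C^{r+1}(b^p\omega_R)\subseteq C^{r+1}(b\,\omega_R)$. It is therefore enough to find $r$ after localizing at a maximal ideal $\fm=(x_1,\dots,x_d)$. Choose $q=p^r$ with $b\notin\fm^{[q]}$. Some multiple $ub$ is congruent modulo $\fm^{[q]}$ to the socle generator $(x_1\cdots x_d)^{q-1}$. Then $C^r(ub\,\dd x)\equiv\dd x$ modulo $\fm\omega_R$, and Nakayama's lemma applies.
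\end{proof}

\begin{lem}\label{Criterion}
Suppose that $R$ is Cohen--Macaulay. Let $J\subseteq\omega_R$ be a submodule and let $b_0\in R^{\circ}$. Assume that for each $b\in b_0R^{\circ}$ we have
\[
C^e(b\,\fa^{\lceil tq\rceil}\omega_R)=J\quad\text{for all } e\gg0 .
\]
Then $(R,\fa^t)$ is $F$-rational if and only if $J=\omega_R$.
\end{lem}

\begin{proof}
Fix a maximal ideal $\fm$. Let $T$ be the set of $\xi\in H^d_{\fm}(R)$ such that, for some $b\in(R_{\fm})^{\circ}$, we have $b\,\fa^{\lceil tq\rceil}F^e(\xi)=0$ for all $e\gg0$. Since $R$ is a product of domains and $b$ can be replaced by a multiple, we may always take $b\in b_0R^{\circ}$.

Every class in $H^d_{\fm}(R)$ has the form $\xi=[z/(x_1\cdots x_d)]$ for some system of parameters $x_1,\dots,x_d$. Put $I=(x_1,\dots,x_d)$. Since the $x_i$ form a regular sequence, $uF^e(\xi)=0$ if and only if $uz^q\in I^{[q]}$. Thus $\xi=0$ means $z\in I$, and $\xi\in T$ means $z\in I^{*\fa^t}$. So the pair is $F$-rational at $\fm$ if and only if $T=0$.

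Let $\mathsf{E}$ be the injective hull of $R/\fm$. Local duality gives $H^d_{\fm}(M)=\Hom(\Hom(M,\omega_R),\mathsf{E})$, naturally in the finitely generated module $M$. In particular, $\xi$ is a map $\omega_R\to\mathsf{E}$. Apply naturality and (C3) to the map $R\to F^e_*R$ sending $1$ to $u$. This shows that $uF^e(\xi)=0$ if and only if $\xi$ vanishes on $C^e(u\,\omega_R)$. Hence $T=\Hom(\omega_R/J,\mathsf{E})$, which is zero exactly when $(\omega_R/J)_{\fm}=0$.
\end{proof}

\section{Global preimages under the Cartier operator}\label{SectionPreimages}

Let $Y$ be a smooth separated scheme of finite type and pure dimension $d$ over a perfect field $\kappa$ of characteristic $p>d$, and let $E$ be a reduced simple normal crossing divisor on $Y$. Assume that $(Y,E)$ lifts to a smooth $W_2(\kappa)$-scheme $\tld Y$ with a relative simple normal crossing divisor $\tld E$. We abbreviate
\[
\Omega^i=\Omega^i_Y(\log E),\qquad\text{so that}\qquad\Omega^d=\omega_Y(E).
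\]
If $D$ is an effective divisor supported on $E$, then $\Omega^{\bullet}(-D)$ is a subcomplex of $\Omega^{\bullet}$. Indeed, a local equation $g$ of $D$ satisfies $\dd(g\alpha)=g(\dd\alpha+\frac{\dd g}{g}\wedge\alpha)$.

Cover $\tld Y$ by finitely many affine open sets $\tld U_{\lambda}$, each with \'etale coordinates $x_1,\dots,x_d$ such that $\tld E$ is defined by $x_1\cdots x_d$ and each $x_i$ is either a unit or an equation of a component of $\tld E$. (Near a given point, the remaining coordinates are made into units by adding $1$ if necessary.) The forms $\dd x_i/x_i$ are a basis of $\Omega^1$ on the reduction $U_{\lambda}$.

We use the \v{C}ech--de Rham complex of the cover $\{U_\lambda\}$. Its differential on $\check C^j(\Omega^i)$ is $\partial=\delta+(-1)^j\dd$, where $\delta$ is the \v{C}ech differential. A cochain of total degree $d$ is written $z=(z^0,\dots,z^d)$ with $z^j\in\check C^j(\Omega^{d-j})$. Thus $z^0$ is a collection of $d$-forms $z^0_{\lambda}$, one on each $U_{\lambda}$.

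\begin{lem}[cf.\ {\cite[proof of 2.1, and 4.2]{DeligneIllusie}}]\label{Cocycle}
Let $B$ be an effective divisor supported on $E$, and let $\eta\in H^0(Y,\Omega^d(-B))$. There is a cocycle $z$ of total degree $d$, with coefficients in $\Omega^{\bullet}(-pB)$, such that $C(z^0_{\lambda})=\eta$ on $U_\lambda$ for all $\lambda$.
\end{lem}

\begin{proof}
By \'etaleness, the absolute Frobenius lifts to an endomorphism $F_{\lambda}$ of $\cO_{\tld U_{\lambda}}$ that extends the Frobenius of $W_2(\kappa)$ and sends each coordinate $x_i$ to $x_i^p$. For a function $g$ with lifting $\tld g$, put
\[
\zeta_{\lambda}(\dd g)=\tfrac1p\,\dd F_{\lambda}(\tld g),\qquad
h_{\lambda\mu}(\dd g)=\tfrac1p\bigl(F_{\mu}(\tld g)-F_{\lambda}(\tld g)\bigr).
\]
Both expressions are independent of $\tld g$ and are derivations in $g$ with respect to Frobenius. So they define $p$-linear maps on $1$-forms (that is, additive maps carrying multiplication by $g$ to multiplication by $g^p$), and these extend to rational $1$-forms. If $F_\lambda(\tld g)=\tld g^p+pv$, then $\zeta_\lambda(\dd g)=g^{p-1}\dd g+\dd v$. Evaluating on the forms $\dd g$, we find
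\begin{equation}\label{Relations}
\dd\circ\zeta_{\lambda}=0,\qquad \zeta_{\mu}-\zeta_{\lambda}=\dd\circ h_{\lambda\mu},\qquad h_{\lambda\mu}+h_{\mu\nu}=h_{\lambda\nu}.
\end{equation}
Let $x$ be a coordinate of $\tld U_{\lambda}$. Locally on $\tld U_{\lambda}\cap\tld U_{\mu}$ we have $x=uy$, where $u$ is a unit and $y$ is either $1$ or a coordinate of $\tld U_{\mu}$. Hence
\[
\zeta_{\lambda}(\dd x/x)=\dd x/x,\qquad h_{\lambda\mu}(\dd x/x)=u^{-p}\cdot\tfrac1p\bigl(F_{\mu}(u)-u^p\bigr).
\]
In particular, $\zeta_{\lambda}$ maps $\Omega^1$ to $\Omega^1$, and $h_{\lambda\mu}$ maps $\Omega^1$ to $\cO_Y$.

Let $\cK^{\bullet}$ be the sheaf that assigns to an open set $V$ the \v{C}ech--de Rham complex of $\Omega^\bullet$ for the cover $\{U_{\lambda}\cap V\}$. Under the cup product it is a sheaf of differential graded algebras, whose differential and product are linear over $p$-th powers of functions. By \eqref{Relations}, the formula $\varphi(\alpha)=(\zeta_{\lambda}(\alpha),h_{\lambda\mu}(\alpha))$ defines a $p$-linear map from $\Omega^1$ to the cocycles in $\cK^1$. As $p>d$, we obtain a $p$-linear map from $\Omega^d$ to the cocycles in $\cK^d$ by setting
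\[
\Phi(\alpha_1\wedge\dots\wedge\alpha_d)=\frac1{d!}\sum_{\sigma\in S_d}\sgn(\sigma)\,\varphi(\alpha_{\sigma(1)})\cup\dots\cup\varphi(\alpha_{\sigma(d)}).
\]
Its component of \v{C}ech degree zero on $U_{\lambda}$ is $\zeta_{\lambda}(\alpha_1)\wedge\dots\wedge\zeta_{\lambda}(\alpha_d)$.

Take $z=\Phi(\eta)$. By $p$-linearity, its coefficients lie in $\Omega^{\bullet}(-pB)$. If $\eta=g\,\dd x/(x_1\cdots x_d)$ on $U_{\lambda}$, then $z^0_{\lambda}=g^p\,\dd x/(x_1\cdots x_d)$, and $C(z^0_{\lambda})=\eta$ by (C1) and (C2).
\end{proof}

The next proposition takes the place of Hara's surjectivity theorem; compare with \cite[Section 3]{Hara}. It has no positivity hypothesis.

\begin{prop}\label{Preimage}
Let $c\in H^0(Y,\cO_Y)$ be invertible outside $E$, and let $B$ and $D$ be effective divisors supported on $E$. Suppose that
\[
pB\ge D+d\cdot\Div(c)\qquad\text{and}\qquad c\cdot H^j(Y,\Omega^{d-j}(-D))=0\quad\text{for } 1\le j\le d.
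\]
Then $H^0(Y,\Omega^d(-B))\subseteq C\bigl(H^0(Y,\Omega^d(-D))\bigr)$.
\end{prop}

\begin{proof}
Fix $\eta\in H^0(Y,\Omega^d(-B))$. Note that each $c^j\Omega^{\bullet}(-D)=\Omega^{\bullet}(-D-j\Div(c))$ is a complex.

\begin{cl}
For $0\le j\le d$ there is a cocycle $z=(z^0,\dots,z^j,0,\dots,0)$ of total degree $d$, with coefficients in $c^j\Omega^{\bullet}(-D)$, such that $C(z^0_{\lambda})=\eta$ for all $\lambda$.
\end{cl}

\begin{proof}[Proof of Claim]
The case $j=d$ follows from Lemma \ref{Cocycle}. Suppose that $z$ has been found for some $j\ge1$. Its last component $z^j$ satisfies $\delta z^j=0$, so $c^{-j}z^j$ defines a class in $H^j(Y,\Omega^{d-j}(-D))$. This class is killed by $c$. Therefore
\[
z^j=\delta w\quad\text{for some } w\in\check C^{j-1}\bigl(c^{j-1}\Omega^{d-j}(-D)\bigr).
\]
The cocycle $z-\partial w$ has coefficients in $c^{j-1}\Omega^{\bullet}(-D)$ and vanishes in \v{C}ech degrees $\ge j$. The forms $z^0_{\lambda}$ are unchanged if $j>1$. If $j=1$ they change by exact forms, which $C$ kills.
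\end{proof}

For $j=0$, the forms $z^0_{\lambda}$ glue to a global section of $\Omega^d(-D)$, and $C$ sends it to $\eta$.
\end{proof}

\section{Reduction to positive characteristic and the correspondence}

Let $(R,\fa^t)$ be a pair over a field $k$ of characteristic zero. A \emph{model} consists of a finitely generated subring $A\subseteq k$, a finitely generated $A$-subalgebra $R_A\subseteq R$ with $R_A\otimes_Ak=R$, and an ideal $\fa_A\subseteq R_A$ generating $\fa$. A subscript $s$ denotes the fiber over a closed point $s\in\Spec A$. The residue field $\kappa(s)$ is finite, and we write $p$ for its characteristic. To \emph{shrink} $A$ is to invert a nonzero element.

\begin{defn}
The pair $(R,\fa^t)$ is of \emph{$F$-rational type} if $(R_s,\fa_s^t)$ is $F$-rational for all closed points $s$ in a dense open subset of $\Spec A$.
\end{defn}

We fix an arbitrary model. Rationality of a pair is unaffected by extension of the ground field, by flat base change. So we may assume that $k$ is the fraction field of $A$.

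Until Theorem \ref{Correspondence}, suppose that $R$ is a normal Cohen--Macaulay domain of dimension $d$. Choose $0\ne c\in\fa$ with $R_c$ smooth. By Hironaka's theorem, there is a projective log resolution $Y\to\Spec R$ of $\fa$ and $(c)$ that is an isomorphism over $\Spec R_c$. Write $\fa\cO_Y=\cO_Y(-G)$ and put
\[
E=\Div_Y(c)_{\mathrm{red}},\qquad \Omega^i=\Omega^i_Y(\log E),\qquad B=\lfloor tG\rfloor+E .
\]
Then $G$ and $B$ are supported on $E$, and the multiplier submodule is $J=H^0(Y,\Omega^d(-B))$.

After shrinking $A$, these data and the stated relations among them extend over $A$. We may assume that $A$ is smooth over $\mathbb{Z}$, that $Y_A$ is smooth over $A$, and that $E_A$ has relative simple normal crossings. We may also assume that $R_A$ is flat over $A$, with normal Cohen--Macaulay fibers of pure dimension $d$ on which $c$ is a nonzerodivisor. We keep the symbols $c$, $E$, $G$, $B$ and $\Omega^i$ on $Y_A$ and $Y_s$, forms being taken relative to the base, and we set
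\[
J_A=H^0(Y_A,\Omega^d(-B)),\qquad J_s=H^0(Y_s,\Omega^d(-B))\subseteq\omega_{R_s}.
\]
Since $A$ is smooth over $\mathbb{Z}$, the map $A\to\kappa(s)$ lifts to $W_2(\kappa(s))$. Hence $(Y_s,E)$ lifts as required in Section \ref{SectionPreimages}.

\begin{lem}\label{Uniform}
After replacing $c$ by a power and shrinking $A$, the following hold for all closed points $s$ and all $n\ge0$.
\begin{enumerate}
\item $c\cdot H^j(Y_s,\Omega^i(-nG))=0$ for all $i$ and all $j>0$.
\item $c\cdot H^0(Y_s,\Omega^d(-nG))\subseteq\fa_s^nJ_s$.
\item $J_s=\omega_{R_s}$ if and only if $J=\omega_R$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Omega^i(-nG)=\fa_A^n\Omega^i$, and $Y_A$ is proper over $R_A$. So each module
\[
M^{i,j}=\bigoplus_{n\ge0}H^j(Y_A,\Omega^i(-nG))
\]
is finitely generated over the Rees algebra $\bigoplus_n\fa_A^n$; see \cite[III, 3.3.2]{EGA}. Only finitely many of these modules are nonzero. The $M^{i,j}$ with $j>0$, and the quotient $M^{d,0}/\bigoplus_n\fa_A^nJ_A$, vanish when $c$ is inverted. After replacing $c$ by a power, they are killed by $c$. This proves the analogues of (1) and (2) over $A$.

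By generic freeness, we may assume that all $M^{i,j}$ and all $H^j(Y_A,\Omega^d(-B))$ are flat over $A$. The \v{C}ech complexes of $\Omega^i(-nG)$ and $\Omega^d(-B)$ are then bounded complexes of flat $A$-modules with flat cohomology, so their cohomology commutes with base change. This gives (1) and (2), and also $J_s=J_A\otimes_A\kappa(s)$.

The relative dualizing module $\omega_{R_A/A}$ commutes with base change; see \cite[Theorem 3.6.1]{Conrad}. After shrinking $A$, the inclusion $J\subseteq\omega_R$ extends to a map $J_A\to\omega_{R_A/A}$ that is the identity on $d$-forms where $c$ is invertible, and whose cokernel $Q$ is free over $A$. Then $Q\otimes_Ak=\omega_R/J$ and $Q\otimes_A\kappa(s)=\omega_{R_s}/J_s$, which proves (3).
\end{proof}

The function $c$ is now fixed. Every component of $E$ has a strictly positive coefficient in $B-tG$. So, after inverting finitely many primes in $A$, every residue characteristic satisfies
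\begin{equation}\label{LargeP}
p>d\qquad\text{and}\qquad p\,(B-tG)\ge G+(d+2)\Div(c).
\end{equation}

\begin{thm}[cf.\ {\cite[Theorem 6.9]{HaraYoshida}}]\label{Comparison}
Let $s$ be a closed point of $\Spec A$, and let $b\in R_s^{\circ}$ satisfy $b\,\omega_{R_s}\subseteq H^0(Y_s,\omega_{Y_s})$. Then
\[
C^e(b\,\fa_s^{\lceil tq\rceil}\omega_{R_s})=J_s\quad\text{for all } q=p^e\gg0 .
\]
\end{thm}

\begin{proof}
We drop the subscript $s$. Forms in $b\,\fa^{\lceil tq\rceil}\omega_R$ are sections of $\omega_Y(-q\lfloor tG\rfloor)$, so $C^e$ maps them into $J$ by (C1).

For the other inclusion, put $n=\lceil tp\rceil$ and $D=nG+2\Div(c)$. Since $n\le tp+1$, the inequality \eqref{LargeP} gives $pB\ge D+d\cdot\Div(c)$. Since $\Omega^i(-D)\cong\Omega^i(-nG)$, Lemma \ref{Uniform}(1) gives the other hypothesis of Proposition \ref{Preimage}. That proposition and Lemma \ref{Uniform}(2) yield
\begin{equation}\label{OneStep}
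J\subseteq C\bigl(c^2H^0(Y,\Omega^d(-nG))\bigr)\subseteq C(\fa^n\,cJ).
\end{equation}
In particular $J\subseteq C(J)$, and so $J\subseteq C^m(J)$ for all $m$. Take $r$ and $\ell$ as in Lemma \ref{SmoothLocus}. Whenever $p^m\ge\ell$, we have
\[
cJ\subseteq C^m(c^{p^m}J)\subseteq C^{m+r}(b\,\omega_R).
\]
Thus $cJ\subseteq C^{e-1}(b\,\omega_R)$ for all $e\gg0$. Substituting this into \eqref{OneStep}, we get
\[
J\subseteq C\bigl(\fa^n\,C^{e-1}(b\,\omega_R)\bigr)\subseteq C^e(b\,\fa^{np^{e-1}}\omega_R)\subseteq C^e(b\,\fa^{\lceil tq\rceil}\omega_R).\qedhere
\]
\end{proof}

We now drop the assumption that $R$ is a normal Cohen--Macaulay domain.

\begin{thm}[{\cite[Theorem 6.11]{SchwedeTakagi}}]\label{Correspondence}
Let $R$ be a reduced algebra of finite type over a field of characteristic zero, $\fa$ an ideal meeting $R^{\circ}$, and $t\ge0$ a real number. For any model, the following are equivalent.
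\begin{enumerate}
\item $(\Spec R,\fa^t)$ has rational singularities.
\item $(R,\fa^t)$ is of $F$-rational type.
\item $(R_s,\fa_s^t)$ is $F$-rational for a Zariski dense set of closed points $s\in\Spec A$.
\end{enumerate}
\end{thm}

\begin{proof}
Each condition forces $R$ to be normal and Cohen--Macaulay. For (1) this follows from Lemma \ref{Kempf}. For (2) and (3), recall that the points of $\Spec A$ with geometrically normal Cohen--Macaulay fiber form a constructible set; see \cite[IV, 9.9]{EGA}. This set is dense by Remark \ref{NormalCM}, so it contains the generic point. Shrinking $A$ and treating the connected components of $\Spec R$ separately, we may therefore assume that $R$ is a normal Cohen--Macaulay domain, and make the choices above.

Let $s$ be any closed point of $\Spec A$. The modules $\omega_{R_s}$ and $H^0(Y_s,\omega_{Y_s})$ agree when $c$ is inverted, so some power $b_0$ of $c$ multiplies the first into the second. By Theorem \ref{Comparison}, the hypothesis of Lemma \ref{Criterion} holds for $J_s$ and $b_0$. Lemmas \ref{Kempf}, \ref{Uniform}(3) and \ref{Criterion} now give, in turn,
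\[
(\Spec R,\fa^t)\text{ is rational}\iff J=\omega_R\iff J_s=\omega_{R_s}\iff(R_s,\fa_s^t)\text{ is $F$-rational}.
\]
This holds at every closed point of a dense open subset of the original base, so the three conditions are equivalent.
\end{proof}

\begin{rem}
The argument also gives information when $R$ is a normal Cohen--Macaulay domain and the pair is not rational. The module $T$ in the proof of Lemma \ref{Criterion} is the $\fa^t$-tight closure of zero in $H^d_{\fm}(R)$. That proof and Theorem \ref{Comparison} therefore identify $J_s$, at every maximal ideal, with the parameter test submodule $\tau(\omega_{R_s},\fa_s^t)$ of \cite[Remark 6.4]{SchwedeTakagi}.
\end{rem}

\begin{thebibliography}{KMM87}

\bibitem[Bli04]{Blickle}
M.~Blickle, \emph{Multiplier ideals and modules on toric varieties}, Math. Z. \textbf{248} (2004), 113--121.

\bibitem[BST15]{BST}
M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. \textbf{137} (2015), 61--109.

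\bibitem[BK05]{BrionKumar}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math., vol. 231, Birkh\"auser, 2005.

\bibitem[Con00]{Conrad}
B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math., vol. 1750, Springer, 2000.

\bibitem[DI87]{DeligneIllusie}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III$_1$ and IV$_3$, Publ. Math. IH\'ES \textbf{11} (1961) and \textbf{28} (1966).

\bibitem[FW89]{FedderWatanabe}
R.~Fedder and K.-i.~Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ., vol. 15, Springer, 1989, 227--245.

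\bibitem[Har98]{Hara}
N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem[HY03]{HaraYoshida}
N.~Hara and K.-i.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[HH89]{HHStrong}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH94]{HHSmooth}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[KW26]{KawakamiWitaszek}
T.~Kawakami and J.~Witaszek, \emph{Higher $F$-rational singularities}, arXiv:2604.12362.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math., vol. 10, North-Holland, 1987, 283--360.

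\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MS97]{MehtaSrinivas}
V.~B.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997), 249--271.

\bibitem[Sch10]{SchwedeNotes}
K.~Schwede, \emph{$F$-singularities and Frobenius splitting notes}, lecture notes, University of Utah, 2010.

\bibitem[ST08]{SchwedeTakagi}
K.~Schwede and S.~Takagi, \emph{Rational singularities associated to pairs}, Michigan Math. J. \textbf{57} (2008), 625--658; corrected version, arXiv:0708.1990.

\bibitem[Smi97]{Smith}
K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[V\'el95]{Velez}
J.~D.~V\'elez, \emph{Openness of the $F$-rational locus and smooth base change}, J. Algebra \textbf{172} (1995), 425--453.

\end{thebibliography}

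\end{document}
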